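\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\title{Congestion-Free Rerouting on DAGs by Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $k$ unsplittable flows must be moved from old paths to new paths, one forwarding rule at a time, without ever disconnecting a flow or overloading a link. Amiri, Dudycz, Schmid and Wiederrecht proved that on an acyclic network $G$ such a schedule can be found, or shown not to exist, in time $2^{O(k\log k)}|G|$. We give a short, self-contained proof of their theorem. A schedule exists exactly when two nodes are joined by a path in a layered digraph whose arcs are permutations of the flows, and it is read off that path by inserting updates into a list. The running time drops from $O((k\cdot k!)^2|G|)$ to $O(k\cdot k!\cdot|G|)$. As a by-product, we show that the exponent $k\log k$ is optimal up to a constant factor under the Exponential Time Hypothesis.
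\end{abstract}

\section{Introduction}

In a reconfiguration problem, one solution has to be turned into another by small steps, and every intermediate state must be a solution too~\cite{heuvel}. Route changes in computer networks are of this kind. Routers receive their new forwarding rules one after another while traffic keeps flowing, and a badly chosen order can interrupt a connection or overload a link~\cite{survey}. Amiri, Dudycz, Schmid and Wiederrecht~\cite{adsw} formalized this task for $k$ unsplittable flows. They showed that it is NP-hard for two flows in general networks, and on DAGs if $k$ is unbounded. Their main theorem, which is the subject of this paper, solves it on DAGs in linear time for every fixed $k$.

Figure~\ref{fig:ex} shows why the flows cannot simply be rerouted one after the other. Flow~1 must leave the edge $(s,v_1)$ before flow~2 enters it, whereas flow~2 must leave $(v_3,t)$ before flow~1 enters it. Both requirements can be met, because the two paths of flow~1 meet at $v_2$. We redirect flow~1 at $s$, then flow~2 at $s$, and finally flow~1 at $v_2$. Thus the flows move in the order $(1,2)$ to the left of $v_2$ and in the order $(2,1)$ to its right. The same picture describes every schedule on a DAG: each vertex sees an order of the flows, and a flow may change its place in this order only where its two paths meet.

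\begin{figure}[h]
\centering
\begin{tikzpicture}[>=latex,thick,v/.style={circle,draw,inner sep=1pt,minimum size=7mm}]
\node[v] (s) at (0,0) {$s$};
\node[v] (a) at (2.2,0) {$v_1$};
\node[v] (b) at (4.4,0) {$v_2$};
\node[v] (c) at (6.6,0) {$v_3$};
\node[v] (t) at (8.8,0) {$t$};
\draw[->,blue] (s) to[bend left=12] (a);
\draw[->,blue] (a) to (b);
\draw[->,blue] (b) to[bend left=35] (t);
\draw[->,blue,dashed] (s) to[bend left=35] (b);
\draw[->,blue,dashed] (b) to (c);
\draw[->,blue,dashed] (c) to[bend left=12] (t);
\draw[->,red] (s) to[bend right=30] (c);
\draw[->,red] (c) to[bend right=12] (t);
\draw[->,red,dashed] (s) to[bend right=12] (a);
\draw[->,red,dashed] (a) to[bend right=30] (t);
\end{tikzpicture}
\caption{\emph{Example:} Flow 1 (blue) moves from $sv_1v_2t$ to $sv_2v_3t$, and flow 2 (red) from $sv_3t$ to $sv_1t$. New paths are dashed. All demands and capacities are $1$. The edges $(s,v_1)$ and $(v_3,t)$ are drawn once for each flow.}
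\label{fig:ex}
\end{figure}

\medskip
\noindent\textbf{Contributions.}
\begin{enumerate}
\item We reprove the main theorem of~\cite{adsw} from the definitions, in three short lemmas. The algorithm is deterministic, allows arbitrary demands and capacities, and outputs a schedule whenever there is one. It needs time and space $O(k\cdot k!\cdot|G|)$ (Theorem~\ref{thm:main}).
\item The conclusion of~\cite{adsw} asks whether time $2^{O(k)}|G|$ is possible. Under the Exponential Time Hypothesis (ETH) it is not (Theorem~\ref{thm:lower}). The proof of the main theorem does not use this result.
\end{enumerate}

\noindent\textbf{Technical Novelty.}
We keep two ideas of~\cite{adsw}. The first is to cut each flow into \emph{blocks} at the vertices common to its two paths. The second is to record the update order of only $k$ blocks at a time. In~\cite{adsw}, these orders are attached to blocks through a touching relation, and a compatible choice of orders is an independent set in a conflict graph. Most of the work then goes into three further steps. An analysis of shortest cycles shows that compatible orders have an acyclic union. A second argument shows that removing the sinks of this union creates no congestion. A third shows that the long edges of the conflict graph can be deleted, which makes dynamic programming possible.

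We instead attach a permutation of the \emph{flows} to each \emph{vertex} of the network, and the three steps disappear. The schedule is a linear list from the start, so there are no cycles to exclude. The capacity of an edge is checked in one place, at its tail. Only consecutive vertices of a topological order are ever compared, so there is nothing to trim.

\section{Model and Definitions}

We use the model of~\cite{adsw} and write $[k]=\{1,\dots,k\}$. An \textbf{update flow network} $G$ consists of a digraph $(V,E)$, a source $s$, a terminal $t\neq s$, capacities $c\colon E\to\mathbb N$, and $k$ flows. Flow $i\in[k]$ has a demand $d_i\in\mathbb N$ and two directed $s$--$t$ paths, the \emph{old path} $F_i^o$ and the \emph{new path} $F_i^u$. Every vertex and every edge lies on one of these $2k$ paths. We put $|G|=|V|+|E|$.

A family of paths $F_1,\dots,F_k$ puts the \textbf{load} $\sum_{i:\,e\in F_i}d_i$ on an edge $e$. It is \textbf{valid} if no load exceeds the capacity of its edge. The family of old paths and the family of new paths are both assumed to be valid.

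An \textbf{update} is a pair $(v,i)\in V\times[k]$. Resolving it replaces the old forwarding rule of flow $i$ at $v$ by the new one. Formally, given the set $U$ of resolved updates, an edge with tail $v$ is \textbf{active} for flow $i$ if it lies on $F_i^u$ and $(v,i)\in U$, or if it lies on $F_i^o$ and $(v,i)\notin U$. At most one edge leaving each vertex is active for $i$, so there is at most one $s$--$t$ path of such edges. If this path exists, it is the \textbf{transient flow} $T_{i,U}$.

By a \emph{prefix} of a sequence we mean the set of entries of an initial segment, which may be empty or the whole sequence.

\begin{definition}[Consistency Rule]
An \textbf{update sequence} is an ordering of $V\times[k]$. It is \textbf{feasible} if, for each of its prefixes $U$, the transient flows $T_{1,U},\dots,T_{k,U}$ exist and form a valid family.
\end{definition}

The \textsc{$k$-Network Flow Update Problem} asks whether $G$ has a feasible update sequence. As usual, adding, subtracting or comparing loads and capacities counts as one step.

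\section{Rerouting Flows in DAGs}

From now on $G$ is acyclic. We name its vertices $1,\dots,n$ in a topological order. Since every vertex lies on an $s$--$t$ path, $s=1$ and $t=n$. Let
\[
J(v)=\{\,i\in[k] : v\text{ lies on both }F_i^o\text{ and }F_i^u\,\},
\]
so that $J(s)=J(t)=[k]$. For every vertex $v$ and every flow $i$, whether or not its paths visit $v$, define the \textbf{switch}
\[
x_i(v)=\begin{cases}(v,i)&\text{if }i\in J(v),\\ x_i(v-1)&\text{otherwise.}\end{cases}
\]
In words, $x_i(v)$ is the update of flow $i$ at the last vertex $z\le v$ where its two paths meet. This single update decides what flow $i$ does at $v$.

\begin{lemma}\label{lem:switch}
Let $U$ be a set of updates and let $i\in[k]$.
\begin{enumerate}[(a)]
\item Suppose that $T_{i,U}$ exists. On the edges leaving a vertex $v$, it coincides with $F_i^u$ if $x_i(v)\in U$, and with $F_i^o$ otherwise.
\item $T_{i,U}$ exists if $U$ contains $(v,i)$ for every $v\in V(F_i^u)\setminus V(F_i^o)$ and for no $v\in V(F_i^o)\setminus V(F_i^u)$.
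\end{enumerate}
\end{lemma}

\begin{proof}
Let $z<z'$ be consecutive among the vertices on both paths of flow $i$. Then $x_i(v)=(z,i)$ for $z\le v<z'$. Vertices increase along paths, so on each of $F_i^o$ and $F_i^u$ the edges with tail in this range form a $z$--$z'$ subpath. Let $Q_z$ be the subpath of $F_i^u$ if $(z,i)\in U$, and that of $F_i^o$ otherwise.

The first edge of $Q_z$ is the active edge at $z$. An inner vertex of $Q_z$ lies on only one path of flow $i$, so no edge leaving it can be active except the one on $Q_z$. Hence every active path from $z$ to $t$ begins with $Q_z$. Starting at $s$, we find that $T_{i,U}$, if it exists, is the concatenation of the paths $Q_z$. This gives~(a). Under the hypothesis of~(b), the edges of $Q_z$ leaving its inner vertices are active as well, so the concatenation is active.
\end{proof}

For $A\subseteq[k]$, let $\mathcal F_A$ be the family that consists of $F_i^u$ for $i\in A$ and $F_i^o$ for $i\notin A$. A permutation $\pi$ of $[k]$, written as a sequence, is \textbf{safe at $v$} if for every prefix $A$ of $\pi$ the family $\mathcal F_A$ overloads no edge leaving $v$. Given an update sequence $\sigma$, let $\pi_v^\sigma$ list the flows $i$ in the order in which their switches $x_i(v)$ occur in $\sigma$.

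\begin{lemma}\label{lem:safe}
Suppose that all transient flows exist for every prefix of $\sigma$. Then $\sigma$ is feasible if and only if $\pi_v^\sigma$ is safe at $v$ for every $v<n$.
\end{lemma}

\begin{proof}
Fix $v<n$. For a prefix $U$ of $\sigma$ put $A=\{i: x_i(v)\in U\}$. By Lemma~\ref{lem:switch}(a), the transient flows put the same loads as $\mathcal F_A$ on the edges leaving $v$. As $U$ runs through the prefixes of $\sigma$, the set $A$ runs through exactly the prefixes of $\pi_v^\sigma$. So these edges are never overloaded if and only if $\pi_v^\sigma$ is safe at $v$. Every edge leaves some $v<n$.
\end{proof}

\subsection{Linear Time for a Fixed Number of Flows}

Write $\pi-J$ for the sequence $\pi$ with the members of $J$ deleted. We search for safe permutations, one per vertex, such that only the flows in $J(v)$ change their places at $v$.

\medskip
\noindent\textbf{Construction of $D$.}
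The digraph $D$ has one layer for each $v\in[n]$, with a node $\langle v,\tau\rangle$ for each permutation $\tau$ of $[k]\setminus J(v)$. For each $v<n$ and each permutation $\pi$ of $[k]$ that is safe at $v$, it has an arc
\[
\langle v,\ \pi-J(v)\rangle\ \longrightarrow\ \langle v+1,\ \pi-J(v+1)\rangle
\]
with label $\pi$. Parallel arcs are allowed. The first and the last layer have a single node each, which we call $s^*$ and $t^*$. The label sequences of the $s^*$--$t^*$ paths are precisely the sequences $\pi_1,\dots,\pi_{n-1}$ with
\begin{equation}\label{eq:path}
\pi_v\text{ safe at }v\quad(1\le v<n),\qquad\qquad \pi_{v-1}-J(v)=\pi_v-J(v)\quad(1<v<n).
\end{equation}
The following algorithm turns such a sequence into a schedule.

\begin{algorithm}[From a path to an update sequence]\label{alg:insert}\leavevmode
\begin{enumerate}
\item Start with an empty list $L$. In round $v=1,\dots,n-1$, take the flows $i\in J(v)$ in the order of $\pi_v$. If $i$ is first in $\pi_v$, insert $(v,i)$ at the front of $L$. Otherwise insert it directly behind $x_j(v)$, where $j$ is the flow just before $i$ in $\pi_v$.
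\item Output first all updates $(v,i)$ with $v\notin V(F_i^o)$, then $L$, and then all remaining updates. The order within the first and the last part is arbitrary.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:path}
$G$ has a feasible update sequence if and only if $D$ has an $s^*$--$t^*$ path. Given such a path, Algorithm~\ref{alg:insert} outputs a feasible update sequence.
\end{lemma}

\begin{proof}
Let $\sigma$ be feasible. Each $\pi_v^\sigma$ is safe at $v$ by Lemma~\ref{lem:safe}. Since $x_i(v)=x_i(v-1)$ for $i\notin J(v)$, we also have $\pi_{v-1}^\sigma-J(v)=\pi_v^\sigma-J(v)$. Thus~\eqref{eq:path} holds.

Conversely, let $\pi_1,\dots,\pi_{n-1}$ satisfy~\eqref{eq:path}. We show by induction that after round $v$ the list contains the switches $x_1(v),\dots,x_k(v)$, ordered according to $\pi_v$. When the round begins, the ones already present are those with $i\notin J(v)$. For $v=1$ there are none. For $v>1$ they equal $x_i(v-1)$, so they appear in the order $\pi_{v-1}-J(v)=\pi_v-J(v)$. When a flow $i\in J(v)$ is handled, the switches of all flows before $i$ in $\pi_v$ are present. The new switch $x_i(v)=(v,i)$ goes directly behind the last of them, or to the front if there is none. This keeps the order in agreement with $\pi_v$ and completes the induction. Insertions never reorder earlier entries, so the output $\sigma$ satisfies $\pi_v^\sigma=\pi_v$ for all $v<n$.

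By Lemma~\ref{lem:safe}, it remains to check that transient flows exist throughout $\sigma$. During the first part, every old path is still active. During $L$, Lemma~\ref{lem:switch}(b) applies. During the last part, flow $i$ has been updated at all vertices of $F_i^u$ other than $t$, so every new path is active.
\end{proof}

The main theorem of~\cite{adsw} follows, with a smaller dependence on $k$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an acyclic update flow network $G$ with $k$ flows, outputs a feasible update sequence or correctly reports that none exists. It uses time and space $O(k\cdot k!\cdot|G|)$, which is $2^{O(k\log k)}|G|$.
\end{theorem}

\begin{proof}
Build $D$ and run a breadth-first search from $s^*$. If $t^*$ is reached, apply Algorithm~\ref{alg:insert} to the path found. Otherwise report that there is no solution. This is correct by Lemma~\ref{lem:path}.

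In time $O(k|G|)$ we sort $G$ topologically and record which paths contain each vertex and each edge. Testing one permutation on one edge takes time $O(k)$, because the load changes by $0$ or $\pm d_i$ when $i$ joins the prefix. So all arc labels are found in time $O(k\cdot k!\cdot|E|)$. We store each layer in a trie of size $O(k\cdot k!)$, which locates an end of an arc in time $O(k)$. As $D$ has at most $k!\,n$ nodes and at most $k!\,n$ arcs, it is built and searched within the stated bound. Algorithm~\ref{alg:insert} takes time $O(kn)$ if $L$ is a linked list and we keep a pointer to the latest switch of each flow.
\end{proof}

\subsection{The Dependence on $k$ is Optimal}

The characterization~\eqref{eq:path} also gives a lower bound, which explains why permutations appear in the algorithm.

\begin{theorem}\label{thm:lower}
Assuming ETH, the \textsc{$k$-Network Flow Update Problem} on acyclic networks cannot be decided in time $2^{o(k\log k)}|G|^{O(1)}$, even if all demands are $1$.
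\end{theorem}

In \textsc{$r\times r$ Clique} we are given a graph $H$ on $[r]\times[r]$ and ask for a map $\rho\colon[r]\to[r]$ such that the vertices $(i,\rho(i))$ form a clique. Lokshtanov, Marx and Saurabh~\cite[Theorem~2.4]{lms} proved that, assuming ETH, this problem has no algorithm with running time $2^{o(r\log r)}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given $H$, take $k=2r+5$ flows of demand $1$: the \emph{main flows} $m_0,\dots,m_r,g_1,\dots,g_r$ and the \emph{selectors} $y_1,\dots,y_4$. We describe the network by a list of vertex-disjoint items of two kinds.
\begin{itemize}
\item A \emph{test} $(B,C)$, where $B$ and $C$ are disjoint nonempty sets of flows, is an edge of capacity $|B|+|C|-1$. It lies on the old paths of the flows in $B$ and on the new paths of those in $C$. The family $\mathcal F_A$ overloads it exactly when $C\subseteq A$ and $A\cap B=\emptyset$. So a permutation passes the test if and only if some member of $B$ precedes some member of $C$.
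\item A \emph{reset} is a vertex that lies on both paths of every selector.
\end{itemize}
Each of the $2k$ paths starts at $s$, visits its items in the order of the list, and ends at $t$. Each connection on the way is a private path of two edges of capacity $1$, which can never be overloaded. The old and the new family are valid, and the network has a topological order that follows the list. For $v\ne s,t$, the set $J(v)$ consists of the selectors if $v$ is a reset and is empty otherwise. By Lemma~\ref{lem:path} and~\eqref{eq:path}, a feasible sequence therefore exists if and only if all tests can be passed with one fixed order $\prec$ of the main flows, where the selectors may be placed anew at each reset.

The list begins with the tests $(\{m_{a-1}\},\{m_a\})$, $(\{m_0\},\{g_i\})$ and $(\{g_i\},\{m_r\})$ for all $a,i\in[r]$. They say that $m_0\prec\dots\prec m_r$ and that $m_{\rho(i)-1}\prec g_i\prec m_{\rho(i)}$ for some map $\rho\colon[r]\to[r]$. Every map arises in this way. For each pair of non-adjacent vertices $(i,a),(j,b)$ of $H$ with $i<j$, we must ensure that $\rho(i)\ne a$ or $\rho(j)\ne b$. Equivalently, one of
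\[
g_i\prec m_{a-1},\qquad m_a\prec g_i,\qquad g_j\prec m_{b-1},\qquad m_b\prec g_j
\]
must hold. Write these alternatives as $p_h\prec q_h$ for $h\in[4]$. Append a reset, the four tests $(\{p_h,y_h\},\{q_h\})$, and the test $(\{m_r\},\{y_1,\dots,y_4\})$. If these five tests are passed, then some $y_h$ comes after $m_r$ and hence after all main flows, which forces $p_h\prec q_h$. Conversely, if $p_h\prec q_h$, we pass all five by placing $y_h$ last and the other selectors first.

So the network has a feasible sequence if and only if $H$ has the required clique. It has size $O(r^4)$ and is built in polynomial time. An algorithm as in the theorem would thus solve \textsc{$r\times r$ Clique} in time $2^{o(r\log r)}$.
\end{proof}

\section{Related Work}

The closest work is~\cite{adsw}, to which the model and the $2^{O(k\log k)}|G|$ bound are due. Lemma~\ref{lem:switch} is our form of their lemma on updating a block. Step~2 of Algorithm~\ref{alg:insert} follows their pattern of preparing, switching and cleaning up, applied to all blocks at once.

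Later papers weaken the assumption that the whole network is acyclic. Amiri, Dudycz, Parham, Schmid and Wiederrecht~\cite{adpsw} require only that each pair of paths has an acyclic union. They compute schedules with the fewest rounds for two flows and prove NP-hardness for six. Ceylan, Chatterjee, Schmid and Svoboda~\cite{ccss} obtain hardness for three acyclic flows, and an algorithm that is fixed-parameter tractable in $k$ and the treewidth of the network. An acyclic union of $2k$ paths has pathwidth at most $2k$, so their result is another route to fixed-parameter tractability on DAGs. We have compared our work with the statement of that result only. The proof above uses no tree decomposition. For the wider literature on network updates, see~\cite{survey}.

Remembering a linear order on a small separator is a standard device in dynamic programming; see Bonamy et al.~\cite{bonamy} for \textsc{Directed Feedback Vertex Set}. It rests on the folklore fact that two linear orders which agree on their common elements have a common extension, and the insertions in Algorithm~\ref{alg:insert} are an instance of this fact. Encoding choices by an ordering, as in Theorem~\ref{thm:lower}, is in the spirit of the lower bounds in~\cite{bonamy,lms}.

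\section{Conclusion}

On a DAG, congestion-free rerouting reduces to reachability in a digraph with at most $k!$ arcs for each vertex of the network. This gives a short proof that the problem can be solved in linear time for fixed $k$, and under ETH the factor $2^{O(k\log k)}$ cannot be replaced by $2^{o(k\log k)}$. Our reduction leaves the constant in the exponent open. In particular, we do not know whether time $(k!)^{1-\varepsilon}|G|^{O(1)}$ is attainable for some $\varepsilon>0$.

\end{document}
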